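\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\sea}{sea}

\begin{document}
\title[Entropy of strongly irreducible subshifts]{Entropy of strongly irreducible subshifts over non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable sofic group with a non-abelian free subgroup. We construct a strongly irreducible subshift over $G$ which properly contains a full shift and has the same entropy as that full shift for every sofic approximation. We also prove that if $G$ is free, or more generally infinite and almost treeable, then there is a sofic approximation of $G$ for which every non-trivial strongly irreducible subshift has positive entropy.
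\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

Let $G$ be a countable group and let $A$ be a finite set. The group $G$ acts on the compact space $A^G$ of \emph{configurations} by $gx(h)=x(g^{-1}h)$, and a \emph{subshift} is a closed invariant subset $X\subset A^G$. Given a finite set $\Delta\subset G$, one says that $X$ is \emph{$\Delta$-irreducible} if, whenever $\Omega_1,\Omega_2\subset G$ are finite sets with $\Omega_1\Delta^{-1}\cap\Omega_2=\varnothing$ and $x_1,x_2\in X$, some configuration of $X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$. A subshift which is $\Delta$-irreducible for some $\Delta$ is \emph{strongly irreducible}. A \emph{cellular automaton} is a continuous equivariant map between subshifts, and $X$ is \emph{surjunctive} if all injective cellular automata $X\to X$ are onto.

Ceccherini-Silberstein and Coornaert \cite{csc-myhill} extended Myhill's half of the Garden of Eden theorem to all strongly irreducible subshifts over amenable groups. In particular, these subshifts are surjunctive. They established the following two properties of a strongly irreducible subshift $X$ over an amenable group, the first of which is the key to their theorem:
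\begin{enumerate}[(E1)]
\item every proper subshift of $X$ has smaller entropy than $X$;
\item if $X$ has at least two configurations, then its entropy is positive.
\end{enumerate}

The work of Bowen \cite{bowen-sofic} and of Kerr and Li \cite{kerr-li} has since attached an entropy $h_\Sigma(X)\in\{-\infty\}\cup[0,\infty)$ to every subshift over a sofic group and every sofic approximation $\Sigma$ (see Subsection~\ref{ss:entropy}). Both statements therefore make sense for free groups, finitely generated linear groups, and many others. Ceccherini-Silberstein, Coornaert and Li \cite[Proposition~1.2 and Corollary~1.3]{cscl} proved (E1), and deduced surjunctivity, under two hypotheses that are not needed in the amenable case. The first is that $X$ is \emph{splicable}, a Markov property enjoyed by subshifts of finite type. The second is that $h_\Sigma(X)\ge0$. The latter implies that $X$ carries an invariant probability measure, and Frisch, Seward and Zucker \cite{fsz} raised the problem of whether strong irreducibility alone guarantees such a measure, even for $G=F_2$.

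The two main results of this paper concern these two hypotheses. The first result shows that (E1) is false without a Markov property, however the sofic approximation is chosen. Recall that a subshift is \emph{sofic} if it is the image of a subshift of finite type under a cellular automaton.

\begin{theorem}
\label{t:not-minimal}
Let $G$ be a countable sofic group containing a non-abelian free subgroup, and let $B$ be a finite set with $|B|\ge2^{27}$. Then there are a finite set $A\supset B$ and a strongly irreducible sofic subshift $X\subset A^G$ such that $B^G\subsetneqq X$ and
\[
h_\Sigma(X)=h_\Sigma(B^G)=\log|B|
\]
for every sofic approximation $\Sigma$ of $G$.
\end{theorem}

\begin{corollary}
\label{c:linear}
Let $G$ be an infinite finitely generated linear group and let $\Sigma$ be a sofic approximation of $G$. Then $G$ is amenable if and only if all strongly irreducible subshifts over $G$ satisfy \textup{(E1)} for $h_\Sigma$.
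\end{corollary}

The second result shows that (E2) survives, with no Markov property, for the \emph{almost treeable} groups of Bowen \cite{bowen-cheeger} (see Subsection~\ref{ss:treeable}). This class contains the amenable groups, the free groups and the surface groups.

\begin{theorem}
\label{t:positive}
Let $G$ be a countably infinite almost treeable group. There is a sofic approximation $\Sigma$ of $G$ with the following property. If $\Delta\subset G$ is a finite symmetric set containing $1_G$ and $X$ is a nonempty $\Delta$-irreducible subshift over $G$ in which exactly $k$ symbols occur, then
\[
h_\Sigma(X)\ge\frac{\log k}{|\Delta|}.
\]
In particular, $h_\Sigma(X)>0$ for every strongly irreducible subshift $X$ over $G$ with at least two configurations.
\end{theorem}

Thus, for these groups, the second hypothesis of \cite{cscl} always holds for a suitable $\Sigma$.

\begin{corollary}
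\label{c:surjunctive}
Let $G$ be a countably infinite almost treeable group and let $X$ be a nonempty strongly irreducible subshift over $G$. Then $X$ carries an invariant probability measure. If $X$ is splicable, then it is surjunctive.
\end{corollary}

In the amenable case, (E1) holds because a pattern can be inserted at many well separated places, and the entropy gained from the choice of these places outweighs the entropy lost. In the example behind Theorem~\ref{t:not-minimal}, such insertions can be made in each individual configuration, but not in an invariant way. Over the free group, an ergodic measure either lives on $B^G$ or gives frequency at least $1/3$ to the symbols outside $B$ (Theorem~\ref{t:gap}). The construction exploits the classical fact that one cannot invariantly choose an end of a tree with many ends (see \cite{blps}).

The proof of Theorem~\ref{t:positive} colors a finite model of $G$ one level at a time, along a height function. Strong irreducibility applies as long as the pieces of the boundary between the colored and uncolored parts are finite and lift to $G$. We obtain a height function with this property from a minimal idempotent in a convex semigroup of means. This device goes back to Hamana \cite{hamana} (see also \cite{marrakchi}). It is combined with Day's convexity argument \cite{day} and with the matching of local types used to prove that treeable equivalence relations are sofic \cite{elek-lippner}.

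Several questions are not settled here. Theorem~\ref{t:not-minimal} rules out a proof of surjunctivity through (E1), but we do not know whether every strongly irreducible subshift over $F_2$ is surjunctive. We do not know whether (E1) fails for all non-amenable sofic groups, nor whether (E2) holds for all sofic approximations of $F_2$. The problem of \cite{fsz} is not decided here for groups which are not almost treeable.

Section~\ref{s:background} contains background material. The example over the free group is studied in Section~\ref{s:example}, and Theorem~\ref{t:not-minimal} is deduced in Section~\ref{s:proof-first}. Sections~\ref{s:itineraries} and~\ref{s:models} construct the finite models, and Section~\ref{s:proof-second} completes the proof of Theorem~\ref{t:positive}.

\section{Background material}
\label{s:background}

\subsection{General notation}
For $X\subset A^G$ and $\Omega\subset G$, we write $X_\Omega=\{x|_\Omega:x\in X\}$. Distances between probability distributions on a countable set are taken in the $\ell^1$-norm. A path in a graph is \emph{reduced} if it never traverses an edge immediately followed by the reverse edge.

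\subsection{Strongly irreducible subshifts}
Enlarging $\Delta$ preserves $\Delta$-irreducibility, so we always take $\Delta$ symmetric with $1_G\in\Delta$. Two sets $\Omega_1,\Omega_2\subset G$ are \emph{$\Delta$-separated} if $\Omega_1\Delta\cap\Omega_2=\varnothing$. If $X$ is $\Delta$-irreducible and $\Omega_1,\dots,\Omega_m$ are pairwise $\Delta$-separated finite sets, then, by induction on $m$, any patterns $p_i\in X_{\Omega_i}$ have a common extension in $X$.

\subsection{Sofic entropy}
\label{ss:entropy}
A \emph{sofic approximation} $\Sigma$ of $G$ is a sequence of finite sets $V_n$ with $|V_n|\to\infty$, each equipped with permutations $v\mapsto v\cdot g$ for $g\in G$, subject to two conditions. For all $g,h\in G$, the proportion of $v\in V_n$ with $(v\cdot g)\cdot h=v\cdot(gh)$ tends to $1$. For all $g\ne h$, the proportion of $v\in V_n$ with $v\cdot g\ne v\cdot h$ tends to $1$. The group $G$ is \emph{sofic} if it has a sofic approximation.

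For $\varphi\colon V_n\to A$ and $v\in V_n$, define $\varphi_v\in A^G$ by $\varphi_v(g)=\varphi(v\cdot g)$. Given a subshift $X\subset A^G$, a finite set $\Omega\subset G$ and $\delta>0$, let $\MM_n(X,\Omega,\delta)$ be the set of all $\varphi$ such that $\varphi_v|_\Omega\in X_\Omega$ for at least $(1-\delta)|V_n|$ elements $v$. The \emph{entropy} of $X$ is
\[
h_\Sigma(X)=\inf_{\Omega,\delta}\ \limsup_{n\to\infty}\frac{\log|\MM_n(X,\Omega,\delta)|}{|V_n|}.
\]
This is the usual form, for subshifts, of the definition of Kerr and Li. It is monotone in $X$, and it coincides with the classical entropy when $G$ is amenable (see \cite[Chapter~10]{kerr-li-book}).

\begin{lemma}
\label{l:empirical}
Let $\varphi^i\in\MM_{n_i}(X,\Omega_i,\delta_i)$, where $n_i\to\infty$, $\delta_i\to0$, and the sets $\Omega_i$ increase to $G$. Then every weak$^*$ cluster point of the measures $|V_{n_i}|^{-1}\sum_v\delta_{\varphi^i_v}$ is a $G$-invariant probability measure supported on $X$.
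\end{lemma}

\begin{proof}
Such a cluster point gives full measure to each clopen set $\{x:x|_\Omega\in X_\Omega\}$, hence to $X$. For fixed $g$ and $\Omega$, the configurations $\varphi^i_{v\cdot g}$ and $g^{-1}\varphi^i_v$ agree on $\Omega$ for a proportion of $v$ tending to $1$. Since $v\mapsto v\cdot g$ is a permutation, invariance follows.
\end{proof}

\subsection{Mass transport}
Let $\mu$ be a $G$-invariant probability measure on $A^G$. Let $f\colon G\times G\times A^G\to[0,\infty]$ be a Borel function which is invariant under the diagonal action. We regard $f(g,h,x)$ as a mass sent from $g$ to $h$. Since $f(1_G,h,x)=f(h^{-1},1_G,h^{-1}x)$, we have
\[
\int\sum_hf(1_G,h,x)\,d\mu(x)=\int\sum_hf(h,1_G,x)\,d\mu(x).
\]
This is the \emph{mass transport principle} \cite{blps}. In particular, if the total mass sent by each element is bounded, then almost surely no element receives infinite mass.

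\subsection{Almost treeable groups}
\label{ss:treeable}
An \emph{invariant random forest} on $G$ is a random graph without cycles, with vertex set $G$, whose distribution is invariant under left translation. The group $G$ is \emph{almost treeable} if, for every finite set $\Omega\subset G$ and every $\varepsilon>0$, there is an invariant random forest in which $\Omega$ lies in a single component with probability greater than $1-\varepsilon$. For a free group one can use the Cayley tree. We refer to \cite{bowen-cheeger} for other examples.

\subsection{Means}
A \emph{mean} on a set $M$ is a positive linear functional $m$ on $\ell^\infty(M)$ with $m(1)=1$. It is \emph{carried by} $N\subset M$ if $m(1_N)=1$. Means form a weak$^*$ compact convex set, in which the finitely supported probability measures are dense. If $M$ is a semigroup, the formula
\[
(mm')(f)=m\bigl(w\mapsto m'(w'\mapsto f(ww'))\bigr)
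\]
defines an associative product of means. For fixed $m'$, the map $m\mapsto mm'$ is affine and continuous.

\section{A strongly irreducible subshift over the free group}
\label{s:example}

Let $F$ be the free group on $a$ and $b$, and let $S=\{a,a^{-1},b,b^{-1}\}$. We view $F$ as the tree with edges $\{g,gs\}$, where $g\in F$ and $s\in S$. For $s\in S$, let $\bar s\in\{a,b\}$ be such that $s=\bar s^{\pm1}$, and let $s^\perp$ be the other element of $\{a,b\}$. Put $C=S^3$.

\begin{definition}
Let $K\subset F$. A map $z=(d,e_a,e_b)\colon K\to C$ is \emph{coherent} if the following conditions hold for all $g\in K$ and $s\in S$ with $gs\in K$:
\begin{enumerate}[(C1)]
\item $d(g)=s$ or $d(gs)=s^{-1}$;
\item $e_{\bar s}(g)=e_{\bar s}(gs)$;
\item if $d(g)=s$, then $e_{s^\perp}(g)=d(gs)$.
\end{enumerate}
\end{definition}

One may think of $d$ as an arrow pointing to a common target. The other two coordinates copy certain values of $d$ along the cosets of $\langle a\rangle$ and $\langle b\rangle$.

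\begin{lemma}
\label{l:arrows}
Let $K\subset F$ be connected and let $d\colon K\to S$ satisfy \textup{(C1)}. If $c,c'\in K$ are distinct, then $c\,d(c)$ or $c'd(c')$ lies on the geodesic joining $c$ and $c'$.
\end{lemma}

\begin{proof}
Let $c=g_0,\dots,g_m=c'$ be the geodesic. If the arrow at $g_0$ does not point to $g_1$, then (C1) forces the arrow at $g_1$ to point to $g_0$. By induction, the arrow at $g_i$ points to $g_{i-1}$ for all $1\le i\le m$.
\end{proof}

\begin{lemma}
\label{l:coherent-exists}
There is a coherent map $F\to C$.
\end{lemma}

\begin{proof}
Fix an end of the tree and let $d(g)$ be the first step from $g$ towards it. Then (C1) holds. Let $t\in\{a,b\}$. By Lemma~\ref{l:arrows}, each coset $g\langle t\rangle$ contains at most one element $h$ with $d(h)\ne t^{\pm1}$. Give $e_t$ the constant value $d(h\,d(h))$ on this coset if $h$ exists, and the constant value $a$ otherwise. Then (C2) and (C3) hold.
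\end{proof}

Let $B$ be a nonempty finite set. Put $W=C^S$, so that $|W|=2^{24}$, and $A=B\sqcup W$. For $x\in A^F$, we call $\sea(x)=x^{-1}(B)$ the \emph{sea} of $x$, and the other elements of $F$ its \emph{walls}. Let $Y\subset A^F$ be the set of all $x$ for which there is a coherent map $z\colon\sea(x)\to C$ such that
\begin{equation}
\label{e:record}
x(g)(s)=z(gs)\quad\text{whenever $g$ is a wall, $s\in S$ and $gs\in\sea(x)$.}
\end{equation}
We call $z$ a \emph{witness} for $x$. Thus the walls record the values of the witness next to them, while its other values remain hidden.

\begin{proposition}
\label{p:Y}
The set $Y$ is a sofic subshift with $B^F\subsetneqq Y$, and it is $\Delta$-irreducible for $\Delta=S\cup\{1_F\}$.
\end{proposition}

\begin{proof}
The pairs $(x,z)$ form a subshift of finite type on the alphabet $(B\times C)\sqcup W$, and $Y$ is its image under the map forgetting $z$. We have $B^F\subset Y$ by Lemma~\ref{l:coherent-exists}, and $W^F\subset Y$ trivially.

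Let $\Omega_1,\Omega_2$ be $\Delta$-separated, and let $x_1,x_2\in Y$ have witnesses $z_1,z_2$. Put $x=x_i$ on $\Omega_i$ and $z=z_i$ on $\Omega_i\cap\sea(x_i)$ for $i=1,2$. Make every $g\notin\Omega_1\cup\Omega_2$ a wall, with $x(g)(s)=z(gs)$ when $z(gs)$ is defined and $x(g)(s)$ arbitrary otherwise. Since no edge joins $\Omega_1$ to $\Omega_2$, the map $z$ is a witness for $x$.
\end{proof}

The \emph{core} of a subtree $K\subset F$ is the union of the bi-infinite geodesics contained in $K$. It is either empty or a subtree in which every vertex has degree at least $2$.

\begin{lemma}
\label{l:core}
Let $\mu$ be an $F$-invariant probability measure on $Y$. For $\mu$-almost every $x\in Y\setminus B^F$, the core of each component of $\sea(x)$ is either empty or a single bi-infinite geodesic.
\end{lemma}

\begin{proof}
Let $x\in Y\setminus B^F$ and let $K$ be a component of $\sea(x)$ with nonempty core $K_0$. Call $c\in K_0$ \emph{marked} if $cs\notin K_0$ for some $s\in S$. As $K_0\ne F$, there are marked vertices.

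\emph{Step 1: reading the arrows at marked vertices.}
Let $c$ be marked, and let $s$ be the first element of $S$, for a fixed order, such that $cs\notin K_0$. We define $r(c)\in S$ in terms of $x$ alone. If $cs$ is a wall, let $r(c)$ be the $d$-coordinate of $x(cs)(s^{-1})$. Otherwise put $t=s^\perp$. The ray $(cst^n)_{n\ge0}$ cannot stay in $K$, since $cs$ would then belong to $K_0$. Let $n\ge1$ be minimal such that $cst^n$ is a wall, and let $r(c)$ be the $e_t$-coordinate of $x(cst^n)(t^{-1})$.

Let $z=(d,e_a,e_b)$ be any witness for $x$. In the first case $r(c)=d(c)$ by \eqref{e:record}. In the second case $r(c)=e_t(cs)$ by \eqref{e:record} and (C2). If moreover $d(c)\ne s$, then $d(cs)=s^{-1}$ by (C1), so that $e_t(cs)=d(c)$ by (C3). Hence $r(c)=d(c)$ unless the arrow at $c$ points out of $K_0$. By Lemma~\ref{l:arrows}, this exception occurs for at most one $c\in K_0$.

For distinct marked vertices $c,c'\in K_0$, say that $c$ \emph{faces} $c'$ if $c\,r(c)$ lies on the geodesic from $c$ to $c'$. Call the pair $\{c,c'\}$ \emph{discordant} if neither faces the other. By Lemma~\ref{l:arrows}, every discordant pair contains the exceptional vertex. So if there are discordant pairs in $K_0$, their intersection has one or two elements, and it is determined equivariantly by $x$ and $K$. Let every vertex of the infinite set $K$ send unit mass to each of these elements. The mass transport principle shows that, almost surely, there is no discordant pair.

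\emph{Step 2: every branch contains a marked vertex.}
A \emph{branch} at $c\in K_0$ is a component of $K_0\setminus\{c\}$. Branches are infinite. Let every vertex of $K_0$ send unit mass to its nearest point in the convex hull of the marked vertices of $K_0$. If a branch contains no marked vertex, then all its vertices send their mass to the same point. Almost surely, this does not happen.

\emph{Step 3: conclusion.}
Let a marked vertex $c'$ send unit mass to a marked vertex $c\ne c'$ of the same core if $c$ does not face $c'$ and no marked vertex lies strictly between them.

Suppose that $c'$ sends mass to distinct vertices $c_1$ and $c_2$. Then neither of them lies between $c'$ and the other. So the geodesics from $c_1$ to $c_2$ and to $c'$ have the same first step, and likewise with $c_1$ and $c_2$ exchanged. It follows that $\{c_1,c_2\}$ is discordant. Hence, almost surely, each marked vertex sends mass at most $1$.

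By Step 2, a marked vertex $c$ receives mass from each branch at $c$ which does not contain $c\,r(c)$. So it receives at least $\deg_{K_0}(c)-1\ge1$. By the mass transport principle, almost surely every marked vertex sends and receives mass exactly $1$. In particular, marked vertices have degree $2$ in $K_0$.

It remains to see that all vertices of $K_0$ are marked. Otherwise, let $Z$ be a component of the set of unmarked vertices of $K_0$, and let $\partial Z$ be the set of its marked neighbors. An unmarked vertex has four branches, so $|\partial Z|\ge4$ by Step 2. There is some $c\in\partial Z$ with $c\,r(c)\notin Z$. Indeed, take $c_1\in\partial Z$ and suppose that $c_1r(c_1)\in Z$. Let $c$ be the vertex to which $c_1$ sends its mass. The pair $\{c,c_1\}$ is not discordant, so $c_1$ faces $c$. Thus the geodesic from $c_1$ to $c$ runs through $Z$, whence $c\in\partial Z$ and $c\,r(c)\notin Z$. Such a vertex $c$ receives mass from all other elements of $\partial Z$, a contradiction.
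\end{proof}

\begin{theorem}
\label{t:gap}
Every $F$-invariant probability measure $\mu$ on $Y$ satisfies
\[
\mu(Y\setminus B^F)\le3\,\mu\{x:x(1_F)\in W\}.
\]
\end{theorem}

\begin{proof}
Let $\alpha=\mu\{x:x(1_F)\in W\}$ and $\beta=\mu\{x\notin B^F:x(1_F)\in B\}$. We must show that $\beta\le2\alpha$. Consider $x\notin B^F$ satisfying the conclusion of Lemma~\ref{l:core}.

We let each edge of each component $K$ of $\sea(x)$ distribute a unit charge among the vertices of $K$. If $K$ is finite, the charge is spread uniformly. If $K$ is infinite with empty core, then $K$ has one end, and each edge charges its endpoint farther from that end. If the core is a line, then each edge outside the core charges its endpoint farther from the core, and each edge of the core gives $1/2$ to both endpoints. In all cases, each vertex receives at most $1$.

Regard the charge of an edge as being sent in equal parts by its two endpoints. By mass transport, the expected number of edges at $1_F$ lying inside the sea, counted on the event $x\notin B^F$, is at most $2\beta$. The expected number of edges joining $1_F\in\sea(x)$ to a wall is therefore at least $4\beta-2\beta$. By mass transport again, this number is at most $4\alpha$.
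\end{proof}

\begin{remark}
Theorem~\ref{t:gap} holds for every nonempty $B$. For $|B|=1$, it gives a strongly irreducible subshift with a fixed point whose Dirac measure is isolated among the ergodic measures.
\end{remark}

\section{Proof of the first main result}
\label{s:proof-first}

\begin{proof}[Proof of Theorem \ref{t:not-minimal}]
Identify $F$ with a subgroup of $G$, keep the notation of Section~\ref{s:example}, and let
\[
X=\{x\in A^G:(g^{-1}x)|_F\in Y\text{ for all }g\in G\}.
\]
The conditions on distinct left cosets of $F$ are independent. So Proposition~\ref{p:Y} shows that $X$ is a $\Delta$-irreducible sofic subshift with $B^G\subsetneqq X$. Fix a sofic approximation $\Sigma=(V_n)$. Clearly $\log|B|\le h_\Sigma(B^G)\le h_\Sigma(X)$, and we have to prove that $h_\Sigma(X)\le\log|B|$.

Fix $m\ge1$ and $\varepsilon>0$, and let $\Lambda_m\subset F$ be the ball of radius $m$ about the identity. For $\varphi\colon V_n\to A$, put $w(\varphi)=|\varphi^{-1}(W)|$. We claim that there are $\Omega$ and $\delta$ such that, for all large $n$ and all $\varphi\in\MM_n(X,\Omega,\delta)$,
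\begin{equation}
\label{e:near-walls}
|\{v\in V_n:\varphi(v\cdot g)\in W\text{ for some }g\in\Lambda_{2m}\}|\le3w(\varphi)+\varepsilon|V_n|.
\end{equation}
If not, Lemma~\ref{l:empirical} gives a $G$-invariant probability measure on $X$ for which the probability of having a wall in $\Lambda_{2m}$ exceeds three times the probability of having a wall at $1_G$. Its image under $x\mapsto x|_F$ contradicts Theorem~\ref{t:gap}.

Call $v\in V_n$ \emph{regular} if $v\cdot1_G=v$, the map $g\mapsto v\cdot g$ is injective on $\Lambda_m$, and $(v\cdot g)\cdot h=v\cdot(gh)$ for all $g,h\in\Lambda_{2m}$. For large $n$, the set $J$ of non-regular elements satisfies $|J|\le\varepsilon|V_n|$.

Let $\varphi\in\MM_n(X,\Omega,\delta)$. Choose a maximal set $Q$ of regular elements of $\varphi^{-1}(W)$ such that the sets $q\cdot\Lambda_m$, $q\in Q$, are pairwise disjoint. Then $|Q|\le|V_n|/|\Lambda_m|$. Put $K=J\cup(Q\cdot\Lambda_{2m})$. By maximality, $\varphi^{-1}(W)\subset K$. By \eqref{e:near-walls}, we have $|K|\le3w(\varphi)+2\varepsilon|V_n|$, and hence
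\begin{equation}
\label{e:many-walls}
w(\varphi)\ge|K|/3-\varepsilon|V_n|.
\end{equation}

We now count the maps $\varphi$ associated with a given $Q$, and so with a given $K$. Put $\lambda=|B|/|W|\ge8$. The sum of $\lambda^{w(\varphi)}$ over all $\varphi\colon V_n\to A$ with $\varphi^{-1}(W)\subset K$ is
\[
|B|^{|V_n|-|K|}(|B|+\lambda|W|)^{|K|}=2^{|K|}|B|^{|V_n|}.
\]
Therefore, the number of these maps satisfying \eqref{e:many-walls} is at most
\[
\lambda^{\varepsilon|V_n|}\,(2\lambda^{-1/3})^{|K|}\,|B|^{|V_n|}\le\lambda^{\varepsilon|V_n|}|B|^{|V_n|}.
\]
There are at most $\exp(\mathcal H(1/|\Lambda_m|)\,|V_n|)$ choices for $Q$, where $\mathcal H(t)=-t\log t-(1-t)\log(1-t)$. Consequently,
\[
h_\Sigma(X)\le\log|B|+\varepsilon\log\lambda+\mathcal H(1/|\Lambda_m|).
\]
Letting $\varepsilon\to0$ and $m\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:linear}]
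If $G$ is amenable, then $h_\Sigma$ is the classical entropy and (E1) is \cite[Proposition~4.2]{csc-myhill}. Otherwise $G$ has a non-abelian free subgroup by the Tits alternative \cite{tits}, and Theorem~\ref{t:not-minimal} applies.
\end{proof}

\section{Itineraries}
\label{s:itineraries}

In this section $G$ is an arbitrary countable group. Let $M$ be the semigroup of nonempty finite words on the alphabet $G$, and let $\pi\colon M\to G$ send a word to the product of its letters. The product of means carried by $\pi^{-1}(g)$ and $\pi^{-1}(h)$ is carried by $\pi^{-1}(gh)$.

\begin{lemma}
\label{l:means}
There are means $m_g$ on $M$, for $g\in G$, such that $m_g$ is carried by $\pi^{-1}(g)$ and $m_gm_h=m_{gh}$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
The means carried by $\pi^{-1}(1_G)$ form a compact convex semigroup $\mathcal K$. By Zorn's lemma, $\mathcal K$ has a minimal nonempty closed left ideal $\mathcal L$. For $y\in\mathcal L$, the set $\mathcal Ky$ is a closed convex left ideal contained in $\mathcal L$. Hence it equals $\mathcal L$, and $\mathcal L$ is convex. The continuous affine map $x\mapsto xy$ from $\mathcal L$ to itself has a fixed point by the Markov--Kakutani theorem. Its fixed points form a closed left ideal, so $xy=x$ for all $x,y\in\mathcal L$. Choosing $u\in\mathcal L$, we obtain
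\[
uku=u\quad\text{for all }k\in\mathcal K.
\]

Let $[g]$ be the Dirac mean at the one-letter word $g$, and put $m_g=u[g]u$. If $k$ is any mean carried by $\pi^{-1}(g)$, then
\[
uku=uk\bigl(u[g^{-1}]u[g]u\bigr)=\bigl(uku[g^{-1}]u\bigr)[g]u=m_g.
\]
Applying this to the mean $[g]uu[h]$, which is carried by $\pi^{-1}(gh)$, gives $m_gm_h=m_{gh}$.
\end{proof}

\begin{definition}
Let $E\subset G$ be a nonempty finite set. An \emph{itinerary through $E$} is a pair $I=(p,t)$ consisting of an injective map $t\colon E\to\Z$ and a map
\[
p\colon\{j\in\Z:\min t\le j\le\max t\}\to G
\]
such that $p(t(e))=e$ for all $e\in E$. Itineraries which differ by a translation of time are identified. We denote the countable set of itineraries through $E$ by $\II(E)$.
\end{definition}

An itinerary orders $E$ according to the values of $t$. If $\varnothing\ne E'\subset E$, the \emph{restriction} $I|_{E'}$ is obtained by restricting $t$ to $E'$ and $p$ to the interval spanned by $t(E')$. For $g\in G$, the \emph{translate} $gI\in\II(gE)$ consists of the maps $j\mapsto gp(j)$ and $e\mapsto t(g^{-1}e)$.

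\begin{proposition}
\label{p:itinerary}
Let $L\subset E\subset G$ be finite sets with $1_G\in E$, and let $\varepsilon>0$. There is a random itinerary $I\in\II(E)$, taking finitely many values, such that:
\begin{enumerate}[{\rm (a)}]
\item the distribution of the induced order on $E$ is within $\varepsilon$ of the uniform distribution;
\item for every $l\in L$, the distributions of $I|_{E\cap lE}$ and $(lI)|_{E\cap lE}$ are within $\varepsilon$ of each other.
\end{enumerate}
\end{proposition}

\begin{proof}
By recording the increments $p(j)^{-1}p(j+1)$, we identify an itinerary through a set $E$ with an ordering $e_1,\dots,e_k$ of $E$ together with words $w_i\in\pi^{-1}(e_i^{-1}e_{i+1})$ for $1\le i<k$. Define a mean $\lambda_E$ on $\II(E)$ as follows. Given a bounded function and an ordering, integrate the variable $w_i$ against $m_{e_i^{-1}e_{i+1}}$, starting with $w_{k-1}$ and ending with $w_1$. Then average over all orderings.

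Clearly $g\lambda_E=\lambda_{gE}$. Moreover, restriction to $E'\subset E$ maps $\lambda_E$ to $\lambda_{E'}$. It suffices to check this when a single element is deleted. A uniform ordering of $E$ induces a uniform ordering of $E'$. Deleting $e_1$ or $e_k$ discards one word. Deleting another element $e_i$ replaces the consecutive variables $w_{i-1},w_i$ by their concatenation, and Lemma~\ref{l:means} gives
\[
m_{e_{i-1}^{-1}e_i}\,m_{e_i^{-1}e_{i+1}}=m_{e_{i-1}^{-1}e_{i+1}}.
\]
Thus both maps in (b) send $\lambda_E$ to $\lambda_{E\cap lE}$.

To each finitely supported probability measure on $\II(E)$, associate the differences of distributions appearing in (a) and (b). This defines an affine map into a finite direct sum of $\ell^1$-spaces. Along a net of measures converging weak$^*$ to $\lambda_E$, its values tend weakly to $0$. Its range is convex, so $0$ belongs to the norm closure of the range.
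\end{proof}

\section{Finite models of almost treeable groups}
\label{s:models}

This section is devoted to the proof of the following finite form of Theorem~\ref{t:positive}.

\begin{proposition}
\label{p:models}
Let $G$ be a countable almost treeable group, let $\Omega\subset G$ be a finite symmetric set containing $1_G$, and let $0<\eta<1$. There are a nonempty finite set $V$, permutations $v\mapsto v\cdot g$ of $V$ for $g\in\Omega$, and a subset $V_0\subset V$ with $|V_0|\ge(1-\eta)|V|$, such that the following hold.
\begin{enumerate}[{\rm (a)}]
\item For $v\in V_0$, the map $g\mapsto v\cdot g$ is injective on $\Omega$, and $(v\cdot g)\cdot h=v\cdot(gh)$ whenever $g,h,gh\in\Omega$.
\item Let $\Delta\subset\Omega$ be symmetric with $1_G\in\Delta$, and let $X\subset A^G$ be a nonempty $\Delta$-irreducible subshift in which $k$ symbols occur. Then there are at least $k^{(1/|\Delta|-\eta)|V|}$ maps $\varphi\colon V\to A$ such that, for all $v\in V_0$, the pattern $(\varphi(v\cdot g))_{g\in\Omega}$ belongs to $X_\Omega$.
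\end{enumerate}
\end{proposition}

\subsection{Construction of a graph}
Put $\varepsilon=\eta/(4|\Omega|)$. There are an invariant random forest $\ff$, an integer $\ell\ge1$ and a finite symmetric set $L\ni1_G$ with the following property. With probability greater than $1-\varepsilon$, every element of $\Omega$ is joined to $1_G$ in $\ff$ by a path of at most $\ell$ edges, each of the form $\{g,gl\}$ with $l\in L$. We delete from $\ff$ all edges which are not of this form. Note that $\Omega\subset L^\ell$. Set
\[
\varepsilon'=\min\Bigl(\varepsilon,\frac{\eta}{8|L|^{2\ell+1}}\Bigr),\qquad E=L^{3\ell+1}.
\]
Let $I$ be a random itinerary given by Proposition~\ref{p:itinerary} for $L$, $E$ and $\varepsilon'$, independent of $\ff$. As $I$ takes finitely many values, there is a finite set $D\subset G$ containing all points $p(j)$ of all these values. We then put
\[
q=\max(2\ell,|DD^{-1}|),\qquad P=L^q.
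\]

A \emph{type} is a possible value of the pair $(\ff|_P,I)$, where $\ff|_P$ denotes the forest induced on $P$. There are finitely many types. Choose a finite set $R$ and assign a type $(\ff_r,I_r)$ to each $r\in R$, so that the type of a uniformly chosen $r$ has distribution within $\varepsilon'$ of that of $(\ff|_P,I)$.

Let $l\in L\setminus\{1_G\}$. By the invariance of $\ff$ and Proposition~\ref{p:itinerary}(b), the distributions of the two sides of the equation
\begin{equation}
\label{e:match}
\bigl(\ff_r|_{P\cap lP},\,I_r|_{E\cap lE}\bigr)=\bigl((l\ff_{r'})|_{P\cap lP},\,(lI_{r'})|_{E\cap lE}\bigr),
\end{equation}
for uniformly chosen $r$ and $r'$, are within $3\varepsilon'$ of each other. Hence there is a partial bijection $\beta_l$ of $R$ such that \eqref{e:match} holds whenever $r'=\beta_l(r)$, and whose domain and range each omit at most $3\varepsilon'|R|$ elements.

Let $N$ be a large integer and let $V=R\times\{0,1\}\times\{1,\dots,N\}$. For $v=(r,i,n)\in V$, we call $H(v)=n$ the \emph{height} of $v$. We write $\ff_v=\ff_r$, and we denote by $(p_v,t_v)$ the itinerary $I_r$ with time normalized by $t_v(1_G)=H(v)$.

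We make $V$ into a graph with labelled edges. Join $v=(r,0,n)$ to $v'=(r',1,n')$ by an edge labelled $l$ if
\[
r'=\beta_l(r),\qquad n'=t_v(l),\qquad\text{and $\{1_G,l\}$ is an edge of $\ff_v$.}
\]
The reverse edge gets the label $l^{-1}$. At most one edge with a given label starts at any vertex. The \emph{label} of a path is the product of the labels of its edges.

By \eqref{e:match} and the choice of $n'$, every edge from $v$ to $v'$ with label $l$, in either direction, has the following properties:
\begin{enumerate}[(G1)]
\item $\ff_v$ contains the edge $\{1_G,l\}$ and coincides with $l\ff_{v'}$ on $P\cap lP$;
\item $t_v(le)=t_{v'}(e)$ for all $e\in L^{3\ell}$;
\item $p_v(j)=l\,p_{v'}(j)$ whenever $\min t_v(L^{3\ell})\le j\le\max t_v(L^{3\ell})$.
\end{enumerate}
Here we have used the inclusions $L^{3\ell}\subset E\cap lE$ and $L^{3\ell}\subset E\cap l^{-1}E$.

\begin{lemma}
\label{l:paths}
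Let $v_0,\dots,v_m$ be a path in $V$, and let $g_i$ be the label of its first $i$ edges.
\begin{enumerate}[{\rm (a)}]
\item If $m\le3\ell$, then $H(v_m)=t_{v_0}(g_m)$.
\item If $m\le q$, then $\ff_{v_i}$ coincides with $g_i^{-1}\ff_{v_0}$ on $L^{q-i}$ for all $i$, and $g_0,\dots,g_m$ is a path in $\ff_{v_0}$. If the path in $V$ is reduced, then $g_0,\dots,g_m$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $i$, using (G2), gives $t_{v_i}(e)=t_{v_0}(g_ie)$ for $e\in L^{3\ell-i}$. This proves (a). The first assertion of (b) follows in the same way from (G1). A reduced path in $V$ has no two consecutive labels inverse to each other. So it gives a reduced path in the forest $\ff_{v_0}$, and such a path is simple.
\end{proof}

\subsection{The permutations}
Call $v\in V$ \emph{good} if every element of $\Omega$ is joined to $1_G$ in $\ff_v$ by a path of length at most $\ell$. The proportion of vertices which are not good is at most $\varepsilon+\varepsilon'$.

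Call $v$ \emph{deficient} if $\ff_v$ contains an edge $\{1_G,l\}$ such that no edge labelled $l$ starts at $v$. This can only happen if $v$ is left unmatched by one of the partial bijections, or if $H(v)$ is within a bounded distance, independent of $N$, of $1$ or $N$. We take $N$ so large that the proportion of deficient vertices is at most $4\varepsilon'|L|$.

For $g\in\Omega$, define $v\cdot g$ to be the endpoint of a reduced path of length at most $\ell$ starting at $v$ with label $g$, if there is one. By Lemma~\ref{l:paths}(b), such a path is unique. Reversing it shows that $(v\cdot g)\cdot g^{-1}=v$. So the partially defined map $v\mapsto v\cdot g$ is injective, and we extend it arbitrarily to a permutation of $V$.

Let $V_0$ be the set of good vertices $v$ such that no deficient vertex lies within distance $2\ell$ of $v$, and such that $v\cdot g$ is good for all $g\in\Omega$. Then
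\[
\frac{|V\setminus V_0|}{|V|}\le|\Omega|(\varepsilon+\varepsilon')+4\varepsilon'|L|^{2\ell+1}\le\eta.
\]

Let $v\in V_0$ and $g,h\in\Omega$. By Lemma~\ref{l:paths}(b) and the absence of deficient vertices, the paths of length at most $\ell$ from $1_G$ in $\ff_v$ and in $\ff_{v\cdot g}$ lift to $V$, one edge at a time. Thus $v\cdot g$ and $(v\cdot g)\cdot h$ are defined by paths. The heights $H(v\cdot g)=t_v(g)$, $g\in\Omega$, are distinct, so the vertices $v\cdot g$ are distinct. Suppose that $gh\in\Omega$. Concatenating the two paths and reducing gives a reduced path of length at most $2\ell\le q$ from $v$ to $(v\cdot g)\cdot h$ with label $gh$. It corresponds to the unique simple path from $1_G$ to $gh$ in $\ff_v$, so it ends at $v\cdot(gh)$. This proves Proposition~\ref{p:models}(a).

\subsection{Level sets}
For $j\in\Z$, let $U_j$ be the subgraph of $V$ induced on the vertices which are within distance $3\ell$ both of a vertex of height at most $j$ and of a vertex of height at least $j$.

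\begin{lemma}
\label{l:levels}
Every component $K$ of $U_j$ is a tree. For $v\in K$, the map $\iota_v\colon K\to G$ sending $w$ to the label of the reduced path from $v$ to $w$ in $K$ is an isomorphism from $K$ onto a subtree of $\ff_v$.
\end{lemma}

\begin{proof}
Let $v\in U_j$. By Lemma~\ref{l:paths}(a), the integer $j$ lies in the interval spanned by $t_v(L^{3\ell})$. By (G3), a path in $U_j$ from $v$ to $w$ with label $g$ therefore satisfies $p_v(j)=g\,p_w(j)$. In particular, $g\in DD^{-1}$.

By Lemma~\ref{l:paths}(b), a reduced path of length $q$ in $U_j$ would give $q+1$ distinct elements of $DD^{-1}$, which is impossible. So all reduced paths in $U_j$ have length less than $q$. This excludes cycles, and the second assertion follows from Lemma~\ref{l:paths}(b).
\end{proof}

We record a consequence. Suppose that $v\in K$ is good, $w\in K$ and $\iota_v(w)\in\Omega$. Simple paths in $\ff_v$ are determined by their endpoints, so
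\begin{equation}
\label{e:short}
\text{the reduced path from $v$ to $w$ in $K$ has length at most $\ell$.}
\end{equation}

\subsection{Coloring the graph}
Let $\Delta$ and $X$ be as in Proposition~\ref{p:models}(b). Let $K$ be a component of $U_j$. The maps $\iota_v$, $v\in K$, differ by left translations. So the following definitions do not depend on $v$. Two subsets of $K$ are \emph{separated} if their images under $\iota_v$ are $\Delta$-separated. A map $\psi$ from a subset of $K$ to $A$ is \emph{admissible} if $\psi\circ\iota_v^{-1}$ extends to a configuration of $X$.

Call a vertex $v$ \emph{free} if it is good and $t_v(g)>t_v(1_G)$ for all $g\in\Delta\setminus\{1_G\}$. By Proposition~\ref{p:itinerary}(a), the proportion of free vertices is at least
\[
\frac1{|\Delta|}-\varepsilon-2\varepsilon'\ge\frac1{|\Delta|}-\eta.
\]
Prescribe at each free vertex one of the $k$ symbols occurring in $X$. To prove Proposition~\ref{p:models}(b), it suffices to extend every such prescription to a map $\varphi$ with the required property.

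Let $T_j$ be the set of good vertices of height at most $j$ which are within distance $2\ell$ of a vertex of height at least $j$. Then $T_j\subset U_j$, and $T_j$ contains all good vertices of height $j$. We define $\varphi$ on the good vertices by increasing height, so that for all $j$:
\begin{enumerate}
\item[$(*)_j$] for every component $K$ of $U_j$, the restriction of $\varphi$ to $K\cap T_j$ is admissible.
\end{enumerate}
There is nothing to do for $j\le0$. Suppose that $\varphi$ is defined on the good vertices of height less than $j$ and that $(*)_{j-1}$ holds. Fix a component $K$ of $U_j$, and let $O$ be the set of vertices of $K\cap T_j$ of height less than $j$. Note that $O\subset T_{j-1}$.

Consider the components $Z$ of $K\cap U_{j-1}$. The sets $O\cap Z$ partition $O$. Each $Z$ lies in a component of $U_{j-1}$, and for $v\in Z$ the maps $\iota_v$ attached to that component and to $K$ agree on $Z$. Hence $\varphi|_{O\cap Z}$ is admissible by $(*)_{j-1}$.

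The sets $O\cap Z$ are pairwise separated. Indeed, let $v,w\in O$ satisfy $\iota_v(w)\in\Delta$. By \eqref{e:short}, every vertex on the reduced path from $v$ to $w$ in $K$ is within distance $\ell$ of $v$. Now $v$ has height at most $j-1$ and is within distance $2\ell$ of a vertex of height at least $j$. So the whole path lies in $U_{j-1}$, and $v$ and $w$ belong to the same $Z$.

Next, let $v\in K$ be a free vertex of height $j$. If $w\in K$ and $g=\iota_v(w)\in\Delta\setminus\{1_G\}$, then \eqref{e:short} and Lemma~\ref{l:paths}(a) give $H(w)=t_v(g)>j$. Thus $\{v\}$ is separated from $O$ and from every other free vertex of height $j$ in $K$.

By $\Delta$-irreducibility, the map given by $\varphi$ on $O$ and by the prescribed symbols at the free vertices of height $j$ in $K$ is admissible. Choose a configuration of $X$ realizing it, and use this configuration to define $\varphi$ at all good vertices of height $j$ in $K$. Doing this for each component $K$ gives $(*)_j$.

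Finally, define $\varphi$ arbitrarily at the vertices which are not good. Let $v\in V_0$ and put $j=\max_{g\in\Omega}H(v\cdot g)$. Every vertex on the paths defining the elements $v\cdot g$, $g\in\Omega$, is within distance $2\ell$ of a vertex of height $j$. So these paths lie in one component $K$ of $U_j$. We have $v\cdot g\in K\cap T_j$ and $\iota_v(v\cdot g)=g$ for all $g\in\Omega$. By $(*)_j$, the pattern $(\varphi(v\cdot g))_{g\in\Omega}$ belongs to $X_\Omega$. This completes the proof of Proposition~\ref{p:models}. \qed

\section{Proof of the second main result}
\label{s:proof-second}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Choose finite symmetric sets $\Omega_n\ni1_G$ increasing to $G$, and numbers $\eta_n\in(0,1)$ tending to $0$. Let $V_n$ be given by Proposition~\ref{p:models} for $\Omega_n$ and $\eta_n$, and let the elements outside $\Omega_n$ act as the identity on $V_n$. By part (a), we have $|V_n|\ge|\Omega_n|\to\infty$, and $\Sigma=(V_n)$ is a sofic approximation of $G$.

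Let $X$, $\Delta$ and $k$ be as in the statement. Let $\Omega\subset G$ be finite and let $\delta>0$. As soon as $\Omega\cup\Delta\subset\Omega_n$ and $\eta_n\le\delta$, part (b) gives
\[
\frac{\log|\MM_n(X,\Omega,\delta)|}{|V_n|}\ge\Bigl(\frac1{|\Delta|}-\eta_n\Bigr)\log k.
\]
Hence $h_\Sigma(X)\ge(\log k)/|\Delta|$. If $X$ has two distinct configurations, then $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surjunctive}]
By Theorem~\ref{t:positive}, we have $h_\Sigma(X)\ge0$. So for all $\Omega$ and $\delta$, the set $\MM_n(X,\Omega,\delta)$ is nonempty for infinitely many $n$, and Lemma~\ref{l:empirical} provides an invariant probability measure on $X$. By \cite[Corollary~1.3]{cscl}, a splicable strongly irreducible subshift over a countable sofic group is surjunctive if its entropy is non-negative for some sofic approximation. This gives the second assertion.
\end{proof}

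\begin{remark}
Images of strongly irreducible subshifts under cellular automata are strongly irreducible \cite[Proposition~3.4]{csc-myhill}. Hence, for the sofic approximation of Theorem~\ref{t:positive}, every non-trivial symbolic factor of a strongly irreducible subshift has positive entropy as well.
\end{remark}

\end{document}
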